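\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\title{Random subcube intersection graphs:\\ a short proof of the clique threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry and Markstr\"om located the threshold for $s$-cliques in the intersection graph of binomial random subcubes of the hypercube $Q_d$, for $s=o(d/\log d)$. We give a one-page proof of their theorem, with explicit error bounds and no restriction on $s$. The main step is an application of Jensen's inequality to a random variable that takes two values.

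The same step gives a short derivation of the clique threshold in the uniform model, and closes the gap between the two bounds in the binomial model.
\end{abstract}

\section{Introduction}
In this paper we give a short proof of a theorem of Falgas-Ravry and Markstr\"om~\cite{FRM} on cliques in \emph{random subcube intersection graphs}. The vertices of such a graph carry independent random subcubes of a hypercube, and two vertices are adjacent when their subcubes meet.

These graphs describe compatibility. If a subcube lists the answers that a person would accept to $d$ yes/no questions, then a clique is a group of people who can agree on every question. If it lists the assignments ruled out by a clause, then a family of subcubes covering the hypercube is an unsatisfiable formula. One therefore wants to know how many random subcubes it takes to create a clique of a given size, and how many to cover the hypercube.

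\subsection{The models}
We identify a subcube of $Q_d=\{0,1\}^d$ with a word in $\{0,1,\star\}^d$, in which $\star$ marks a free coordinate. Its dimension is the number of stars. Given a finite set $V$ and a \emph{feature subcube} $f(v)$ for each $v\in V$, the \emph{intersection graph} joins distinct $u,v\in V$ when $f(u)\cap f(v)\neq\emptyset$.

\begin{definition}[Binomial model]
The intersection graph is denoted by $G_{V,d,p}$ when all the letters of all the words $f(v)$ are independent, each being $\star$, $0$ or $1$ with probabilities $p$, $\frac{1-p}{2}$ and $\frac{1-p}{2}$.
\end{definition}

\begin{definition}[Uniform model]
The intersection graph is denoted by $G_{V,d,k}$ when the $f(v)$ are independent and uniformly distributed over the $k$-dimensional subcubes.
\end{definition}

\begin{remark}\label{rem:colour}
Each coordinate colours $V$ with $0$, $1$ and $\star$. Call a set of vertices \emph{consistent} in a coordinate if it does not receive both $0$ and $1$ there. A set is a clique if and only if it is consistent in every coordinate, and this holds if and only if its feature subcubes have a common point. This is the \emph{Helly property}~\cite{JM}. In the binomial model the $d$ colourings are independent.
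\end{remark}

\subsection{Previous work on subcube intersection graphs}
Johnson and Markstr\"om~\cite{JM} introduced subcube intersection graphs and studied their extremal properties. The two random models come from~\cite{FRM}, where their clique and covering thresholds were found. (Our references to that paper use the numbering of the arXiv version.) Falgas-Ravry, Larsson and Markstr\"om~\cite{FLM} went on to study covering by much more general random sets. For subgraphs of random intersection graphs with unstructured feature sets, see Karo\'nski, Scheinerman and Singer-Cohen~\cite{KSS} and Rybarczyk and Stark~\cite{RS}.

The only earlier proof of the clique theorem that we know of is the one in~\cite{FRM}. It uses the second moment method. The probability of two overlapping cliques is computed by inclusion--exclusion, and the variance estimate is then reduced to the inequality
\begin{equation}\label{eq:old}
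\left(2+2y^i-4y^s+y^{2s-i}\right)^s\leq\left(2-y^s\right)^{2s-i}\qquad(0\leq y\leq 1,\ 0\leq i\leq s).
\end{equation}
This is \cite[Lemma~7]{FRM}. It is proved in an appendix by differentiating the ratio of the two sides, factorising the derivative, and differentiating again to find the sign of one factor. The uniform model is then reached through an analysis of the dimensions of the subcubes in the first clique, followed by a coupling.

\subsection{Results of this paper}
Our main result is a new proof of \cite[Theorem~1]{FRM}, in the stronger form of Theorem~\ref{thm:main} below. Write $\theta^s$ for the probability that $s$ given vertices form a clique in the binomial model. The proof rests on the fact that two $s$-sets $A$ and $B$ are both cliques with probability at most $\theta^{|A\cup B|}$. In other words, cliques are no more correlated than they would be if we marked each vertex independently with probability $\theta$ and looked for fully marked sets.

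This fact is equivalent to~\eqref{eq:old}, and we follow~\cite{FRM} in using it to bound the second moment of the number of cliques. What is new is the reason it holds. In a single coordinate, the probability that $B$ is consistent given that $A$ is consistent is at most a moment $\E W^{|B\setminus A|}$, where $W$ is a two-valued random variable whose $s$th moment is exactly the probability that $A$ is consistent. Jensen's inequality compares the two moments. The sum over overlaps then follows from the binomial theorem, with no asymptotic estimates.

The whole proof is in Section~\ref{sec:below}. The rest of Section~\ref{sec:binomial} and Section~\ref{sec:uniform} recover the other five threshold theorems of~\cite{FRM}. For cliques of fixed size in the uniform model we need neither the analysis of the first clique nor the coupling. The remaining four theorems are easier, and there we mostly condense the original arguments. Section~\ref{sec:remarks} sharpens the main theorem. No result of~\cite{FRM} is assumed anywhere.

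\subsection{A note on approximations and notation}
Throughout, $n=|V|\geq 1$, logarithms are natural, and limits are taken as $d\to\infty$. An event holds \emph{with high probability} (whp) if its probability tends to $1$, and $g\gg h$ means $h=o(g)$. We call $t$ the \emph{threshold} for a property if, for every fixed $\varepsilon>0$, the property whp fails when $n\leq e^{(t-\varepsilon)d}$ and whp holds when $n\geq e^{(t+\varepsilon)d}$.

The event that $A\subseteq V$ is a clique is denoted by $\C_A$. We use the second moment method in the form $\Prob(X>0)\geq(\E X)^2/\E X^2$, which follows from the Cauchy--Schwarz inequality.

\section{The binomial model}\label{sec:binomial}

\subsection{Summary}
For $p\in(0,1)$ and a positive integer $s$, set
\[t_{K_s}(p)=-\frac1s\log\left(2\left(\frac{1+p}{2}\right)^s-p^s\right).\]

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$, let $s,d,n$ be positive integers, and set $\lambda=ne^{-t_{K_s}(p)d}$. Then
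\begin{equation}\label{eq:main}
1-\frac{s^2}{\lambda}\leq\Prob\left(G_{V,d,p}\textrm{ contains a }K_s\right)\leq\frac{\lambda^s}{s!}.
\end{equation}
In particular, for fixed $\varepsilon>0$, any sequence $s=s(d)$ and $x(d)=\frac1d\log|V(d)|$,
\[\lim_{d\to\infty}\Prob\left(G_{V,d,p}\textrm{ contains a }K_s\right)=
\begin{cases}
0&\textrm{if }x(d)\leq t_{K_s}(p)+\frac{\log s}{d}-\varepsilon\frac{\log d}{d},\\
1&\textrm{if }x(d)\geq t_{K_s}(p)+\frac{2\log s}{d}+\varepsilon\frac{\log d}{d}.
\end{cases}\]
\end{theorem}

The second assertion is \cite[Theorem~1]{FRM} without the hypothesis $s=o(d/\log d)$. It shows that for fixed $s$ and $p$ the threshold for $s$-cliques is $t_{K_s}(p)$. The next two results are \cite[Theorems~3 and~5]{FRM}, written in terms of $n$.

\begin{theorem}\label{thm:cover}
Fix $p\in(0,1)$ and $\varepsilon>0$, and set $r=\left(\frac{1+p}{2}\right)^d$. Whp the feature subcubes of $G_{V,d,p}$ fail to cover $Q_d$ if $nr\leq(\log2-\varepsilon)d$, and whp they cover it if $nr\geq(\log2+\varepsilon)d$.
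\end{theorem}

\begin{theorem}\label{thm:large}
Let $p,\varepsilon,r$ be as in Theorem~\ref{thm:cover}, and let $s\gg d/\log d$. Whp $G_{V,d,p}$ contains no $K_s$ if $nr\leq d^{-\varepsilon}s$, and whp it contains one if $nr\geq e^{\varepsilon}s$. When $s\gg d$, the first condition can be relaxed to $nr\leq e^{-\varepsilon}s$.
\end{theorem}

\subsection{Below the covering threshold}\label{sec:below}
Put $a=\frac{1+p}{2}$ and $y=p/a\in(0,1)$. In a given coordinate, a set is consistent if it avoids colour $0$ or avoids colour $1$. For an $m$-set this has probability
\[q_m=2a^m-p^m=a^m(2-y^m).\]
By Remark~\ref{rem:colour}, every $s$-set $A$ therefore satisfies
\[\Prob(\C_A)=\theta^s,\qquad\textrm{where }\theta=q_s^{d/s}=e^{-t_{K_s}(p)d}\leq1.\]

\begin{lemma}\label{lem:overlap}
Any two $s$-sets $A,B\subseteq V$ satisfy $\Prob(\C_A\cap\C_B)\leq\theta^{|A\cup B|}$.
\end{lemma}
\begin{proof}
Let $i=|A\cap B|$ and $j=|B\setminus A|=s-i$. Look at a single coordinate, and condition on $A$ being consistent in it. The probability that $A\cap B$ receives only stars is
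\[\frac{p^iq_j}{q_s}=y^i\,\frac{2-y^j}{2-y^s}\leq y^i.\]
If this happens, then $B$ is consistent with probability $q_j=a^j+a^j(1-y^j)$. If not, then $A\cap B$ receives exactly one of the colours $0$ and $1$, and $B$ is consistent precisely when $B\setminus A$ avoids the other, which has probability $a^j$. Hence
\begin{equation}\label{eq:moment}
\Prob(B\textrm{ consistent}\mid A\textrm{ consistent})\leq a^j+y^ia^j(1-y^j)=(1-y^s)a^j+y^s(a/y)^j=\E W^j,
\end{equation}
where $W$ equals $a/y$ with probability $y^s$ and equals $a$ otherwise. Now $\E W^s=a^s(2-y^s)=q_s$, so Jensen's inequality gives
\[\E W^j\leq\left(\E W^s\right)^{j/s}=q_s^{j/s}.\]
Multiplying over the $d$ coordinates, we get $\Prob(\C_B\mid\C_A)\leq\theta^j$. Since $|A\cup B|=s+j$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\lambda=n\theta$. If $n<s$ then $\lambda<s$ and \eqref{eq:main} is trivial, so assume $n\geq s$. Let $X$ be the number of $s$-cliques.

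\noindent\textbf{First moment:} we have $\Prob(X>0)\leq\E X=\binom ns\theta^s\leq\lambda^s/s!$.

\noindent\textbf{Second moment:} fix an $s$-set $A$, and let $B$ be a uniformly random $s$-subset of $V$. By symmetry and Lemma~\ref{lem:overlap}, $\E X^2/(\E X)^2\leq\E\,\theta^{-|A\cap B|}$. Moreover
\begin{equation}\label{eq:sum}
\E\,\theta^{-|A\cap B|}\leq\sum_{I\subseteq A}\theta^{-|I|}\,\Prob(I\subseteq B)\leq\sum_{I\subseteq A}\left(\frac{s}{n\theta}\right)^{|I|}=\left(1+\frac{s}{n\theta}\right)^s.
\end{equation}
Thus $\Prob(X>0)\geq(1+s/\lambda)^{-s}\geq1-s^2/\lambda$, which proves~\eqref{eq:main}.

The two conditions on $x(d)$ say that $\lambda\leq sd^{-\varepsilon}$ and that $\lambda\geq s^2d^{\varepsilon}$. In the first case $\lambda^s/s!\leq(ed^{-\varepsilon})^s\to0$, and in the second $s^2/\lambda\leq d^{-\varepsilon}\to0$.
\end{proof}

\subsection{The covering threshold}\label{sec:cover}
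The following argument is that of~\cite{FRM}, arranged so that it serves for both models.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We use only that $r\to0$, that $y<1$ is fixed, and that for points $z,z'\in Q_d$ at Hamming distance $i$,
\begin{equation}\label{eq:pair}
\Prob(z\in f(v))=r,\qquad\Prob(z,z'\in f(v))\leq ry^i.
\end{equation}
(In the binomial model the second probability is exactly $p^ia^{d-i}=ry^i$.) Let $U$ be the number of uncovered points, so that $\E U=2^d(1-r)^n$.

\noindent\textbf{Upper bound:} if $nr\geq(\log2+\varepsilon)d$, then $\E U\leq e^{-\varepsilon d}$, so whp $U=0$.

\noindent\textbf{Lower bound:} if $nr\leq(\log2-\varepsilon)d$, then $\mu:=nr/(1-r)^2\leq(\log2-\varepsilon/2)d$ for large $d$. Two points at distance $i$ are both uncovered with probability at most $(1-2r+ry^i)^n\leq(1-r)^{2n}e^{\mu y^i}$. Treating $i\leq\sqrt d$ and $i>\sqrt d$ separately, we obtain
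\[\frac{\E U^2}{(\E U)^2}\leq2^{-d}\sum_{i=0}^d\binom die^{\mu y^i}\leq(d+1)^{\sqrt d}e^{-\varepsilon d/2}+\exp\left(dy^{\sqrt d}\right)=1+o(1).\]
So whp $U>0$.
\end{proof}

\subsection{Above the covering threshold}\label{sec:above}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
The number $N_z$ of feature subcubes containing $z\in Q_d$ is binomial with parameters $n$ and $r$. By the Helly property, the clique number is $\max_zN_z$.

\noindent\textbf{Upper bound:} a single point $z$ suffices. If $nr\geq e^{\varepsilon}s$, then whp $N_z\geq s$ by Chebyshev's inequality, since $s\to\infty$.

\noindent\textbf{Lower bound:} if $nr\leq\beta s$ with $0<\beta<1$, then Markov's inequality gives
\begin{equation}\label{eq:chernoff}
\Prob\left(\max_zN_z\geq s\right)\leq\sum_z\beta^s\,\E\beta^{-N_z}\leq2^d\beta^se^{nr(1/\beta-1)}\leq2^d\left(\beta e^{1-\beta}\right)^s.
\end{equation}
This tends to $0$ when $\beta=d^{-\varepsilon}$ and $s\gg d/\log d$. As $\beta e^{1-\beta}<1$, it also tends to $0$ when $\beta$ is fixed and $s\gg d$.
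\end{proof}

\section{The uniform model}\label{sec:uniform}

\subsection{Summary}
In this section $\alpha\in(0,1)$ is fixed and $k=\lfloor\alpha d\rfloor$. In one coordinate of the binomial model, a given member of an $s$-set conditioned to be consistent receives a star with probability
\[\alpha_s(p)=\frac{pq_{s-1}}{q_s}=\frac{2y-y^s}{2-y^s}.\]
Since $\frac{2}{1-\alpha_s(p)}=\frac{1}{1-y}+1+y+\dots+y^{s-1}$ increases continuously from $2$ to $\infty$ as $p$ runs through $(0,1)$, there is exactly one $p\in(0,1)$ with $\alpha_s(p)=\alpha$. The following results are \cite[Theorems~11, 12 and~14]{FRM}.

\begin{theorem}\label{thm:uclique}
Fix a positive integer $s$, and let $p$ satisfy $\alpha_s(p)=\alpha$. The threshold for $s$-cliques in $G_{V,d,k}$ is
\[T=t_{K_s}(p)+\alpha\log\frac p\alpha+(1-\alpha)\log\frac{1-p}{1-\alpha}.\]
\end{theorem}

\begin{theorem}\label{thm:ucover}
Fix $\varepsilon>0$. Whp the feature subcubes of $G_{V,d,k}$ fail to cover $Q_d$ if $n\leq(\log2-\varepsilon)d2^{d-k}$, and whp they cover it if $n\geq(\log2+\varepsilon)d2^{d-k}$.
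\end{theorem}

\begin{theorem}\label{thm:ularge}
Fix $\varepsilon\in(0,1)$ and let $s\gg d$. Whp $G_{V,d,k}$ contains no $K_s$ if $n\leq(1-\varepsilon)s2^{d-k}$, and it always contains one if $n>(s-1)2^{d-k}$.
\end{theorem}

\begin{remark}
The statement of \cite[Theorem~12]{FRM} has $2^{(1-\alpha)d}$ in place of $2^{d-k}$. The rounding matters at this precision, and the proof given there uses $2^{d-k}$, as we do.
\end{remark}

\subsection{Below the covering threshold}
As in~\cite{FRM}, we use the fact that a binomial random subcube conditioned to have dimension $k$ is uniform. Instead of transferring Theorem~\ref{thm:main} between the models, we transfer Lemma~\ref{lem:overlap}.

\begin{proof}[Proof of Theorem~\ref{thm:uclique}]
Write $\Prob$ for the binomial model with parameter $p$ and $\Prob^u$ for the uniform model. For an $s$-set $A$, put
\[\pi=\binom dkp^k(1-p)^{d-k},\qquad\rho=\Prob\left(\dim f(v)=k\textrm{ for all }v\in A\mid\C_A\right),\qquad\phi=\theta/\pi.\]
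Stirling's formula gives $\phi=e^{-Td+o(d)}$. Each $f(v)$ has dimension $k$ with probability $\pi$, so conditioning on the dimensions and applying Lemma~\ref{lem:overlap} gives
\begin{equation}\label{eq:transfer}
\Prob^u(\C_A)=\rho\phi^s,\qquad\Prob^u(\C_A\cap\C_B)\leq\frac{\Prob(\C_A\cap\C_B)}{\pi^{|A\cup B|}}\leq\phi^{|A\cup B|}.
\end{equation}

\begin{claim*}
$\rho=e^{-o(d)}$.
\end{claim*}
\noindent Indeed, given $\C_A$ the coordinates remain independent, and in each of them a given $v\in A$ has a star with probability $\alpha_s(p)=\alpha$. Let $m=\lfloor d^{2/3}\rfloor$. By Chebyshev's inequality, whp each of the $s$ words has between $k-m$ and $k$ stars among its first $d-m$ letters. In that case the last $m$ letters of the words can be filled with stars and zeros so that every word has exactly $k$ stars. Such a filling is consistent, so its conditional probability is at least $\min\left(p,\frac{1-p}{2}\right)^{sm}=e^{-o(d)}$. This proves the claim.

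\noindent\textbf{Lower bound:} if $n\leq e^{(T-\varepsilon)d}$, the expected number of $s$-cliques is at most $(n\phi)^s=o(1)$.

\noindent\textbf{Upper bound:} the claim and $\rho\phi^s\leq1$ imply $T\geq0$, so $n_0:=s+\lceil1/\phi\rceil=e^{Td+o(d)}$. Apply the second moment method using~\eqref{eq:transfer}, together with~\eqref{eq:sum} with $n_0,\phi$ in place of $n,\theta$. It shows that a given set of $n_0$ vertices contains an $s$-clique with probability at least
\[\rho^2\left(1+\frac{s}{n_0\phi}\right)^{-s}\geq\rho^2(1+s)^{-s}=e^{-o(d)}.\]
If $n\geq e^{(T+\varepsilon)d}$, then $V$ contains $e^{\varepsilon d-o(d)}$ disjoint sets of size $n_0$. These behave independently, so whp one of them contains an $s$-clique.
\end{proof}

\subsection{At and above the covering threshold}
\begin{proof}[Proof of Theorems~\ref{thm:ucover} and~\ref{thm:ularge}]
A uniform subcube contains a given point with probability $2^{k-d}$. Given that it does, it contains a second point at distance $i$ exactly when $i$ specified coordinates are free, which has probability at most $(k/d)^i\leq\alpha^i$. So \eqref{eq:pair} holds with $r=2^{k-d}$ and with $\alpha$ in place of $y$, and the proof in Section~\ref{sec:cover} gives Theorem~\ref{thm:ucover}.

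The first part of Theorem~\ref{thm:ularge} is~\eqref{eq:chernoff} with this $r$ and $\beta=1-\varepsilon$. For the second, if $n2^k>(s-1)2^d$ then some point lies in at least $s$ feature subcubes.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Closing the gap}
In the range of $s$ considered in \cite[Theorem~1]{FRM}, the slack in Jensen's inequality is enough to show that the first moment alone decides whether a clique is present.

\begin{proposition}\label{prop:sharp}
Fix $p\in(0,1)$, let $2\leq s=o(d/\log d)$, and let $X$ be the number of $s$-cliques in $G_{V,d,p}$. If $\E X\to\infty$, then whp $X>0$.
\end{proposition}

Since $\E X\geq(\lambda/s)^s$ for $n\geq s$, it follows that in this range the term $2\log s$ in Theorem~\ref{thm:main} can be replaced by $\log s$.

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\lambda\leq d^3$. With $W$ as in Lemma~\ref{lem:overlap}, set
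\[\gamma_s=\frac{\left(\E W^{s-1}\right)^{s/(s-1)}}{\E W^s}=\frac{(1+y-y^s)^{s/(s-1)}}{2-y^s}.\]
Each $\gamma_s$ is less than $1$ because $W$ is not constant, and $\gamma_s\to\frac{1+y}{2}<1$ as $s\to\infty$. Hence $\gamma:=\sup_{s\geq2}\gamma_s<1$. For $1\leq j\leq s-1$, Jensen's inequality gives $\E W^j\leq(\E W^{s-1})^{j/(s-1)}\leq(\gamma q_s)^{j/s}$. By~\eqref{eq:moment}, $\Prob(\C_B\mid\C_A)\leq(\gamma^{d/s}\theta)^j$ for each of the at most $(sn)^j$ sets $B$ with $|B\setminus A|=j$. Adding the contributions of $B=A$ and of the sets disjoint from $A$, we get
\[\frac{\E X^2}{\E X}=\E(X\mid\C_A)\leq1+\E X+\sum_{j\geq1}\left(s\lambda\gamma^{d/s}\right)^j=1+\E X+o(1),\]
because $s\lambda\leq d^4$ and $d/s\gg\log d$. Thus $\Prob(X>0)\geq\E X/(1+\E X+o(1))\to1$.
\end{proof}

\subsection{Further questions}
Lemma~\ref{lem:overlap} compares the binomial model with independent marking at the level of second moments. We do not know whether the comparison extends to the probability of containing a clique.

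\begin{problem}
Is $\Prob\left(G_{V,d,p}\textrm{ contains a }K_s\right)\geq\Prob\left(\mathrm{Bin}(n,\theta)\geq s\right)$ for all $n$, $d$, $s$ and $p$?
\end{problem}

It would also be interesting to have an analogue of Proposition~\ref{prop:sharp} for the uniform model, where our argument loses a factor of $\rho^2$.

\end{document}
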